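# Connectivity under bounded independence, from Bessel's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putterman, Vadhan and Zaripov proved that a graph with $m$ edges and minimum cut at least $\kappa\log m$ stays connected, with probability $1-1/\mathrm{poly}(m)$, under every $O(\log m)$-wise independent sampling of its edges at rate $1/2$. Their proof uses effective-resistance clustering, a recursive reweighting of the graph, and spectral sparsification. We give a self-contained proof of about one page. It uses only Bessel's inequality, Cauchy–Schwarz, the AM–GM inequality and edge contraction. It allows arbitrary marginals and gives explicit constants.

## 1. Introduction

Graphs are finite and undirected, with parallel edges allowed and loops discarded. A graph $G=(V,E)$ has $n$ vertices and $m$ edges. A *cut* is the set of edges between a nonempty proper subset of $V$ and its complement. Logarithms are in base 2.

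A *sample* of $G$ is a random spanning subgraph $H$. Let $X_e$ be the indicator that $e\in H$, and let $p_e=\mathbb E X_e$ be its *marginal*. The sample is *$k$-wise independent* if every family of at most $k$ of the $X_e$ is independent.

We reprove the main theorem of Putterman, Vadhan and Zaripov.

**Theorem A** ([PVZ26, Theorem 1.1]). *There is an absolute constant $\kappa$ with the following property. If $G$ has minimum cut at least $\kappa\log m$, then every $2\kappa\log m$-wise independent sample with marginals $1/2$ is connected with probability $1-1/\mathrm{poly}(m)$.*

Section 3.5 of [PVZ26] gives a more general form, with minimum cut $c\log m$, marginals $\Theta(1/c)$ and $O(\log m)$-wise independence. We prove that form too.

### Previous results and proofs

For fully independent samples, the theorem follows from Karger's cut-counting bound [Kar93] and a union bound over all cuts. That argument needs exponentially small failure probabilities for large cuts, which bounded independence does not provide. Alon and Nussboim [AN08] treated bounded independence when $G$ is complete. Doron, Murtagh, Vadhan and Zuckerman [DMVZ20] proved a spectral sparsification theorem under bounded independence. It covers graphs in which every leverage score (edge weight times effective resistance) is at most a small constant over $\log n$.

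The proof of Theorem A in [PVZ26] has two parts.

1. Reweight a graph of minimum cut $\lambda$ so that every leverage score is $O(1/\lambda)$. This applies the clustering theorem of Alev, Anari, Lau and Oveis Gharan [AALO18] recursively, and controls resistances across the levels by lifting electrical flows.
2. Apply [DMVZ20], which rests on a matrix concentration inequality, to the reweighted graph.

Part 1 can be shortened using earlier work. Anari and Oveis Gharan [AO14, §1.1] obtain suitable weights by entropy maximization from disjoint spanning trees, and Nash-Williams' theorem [NW61] supplies the trees. This is the shortest route I know from existing results. It still needs tree packing, convex duality, the identity between spanning-tree marginals and leverage scores, and all of part 2.

### What is new

We replace both parts by a direct proof of the following bound.

**Theorem 1.** *Let $t\ge1$ be an integer and let $\mu>0$. Let $H$ be a $2t$-wise independent sample of an $n$-vertex graph $G$, and suppose that $\sum_{e\in C}p_e\ge\mu$ for every cut $C$. Then*
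$$
\Pr[H\text{ is disconnected}]\le n^2\left(\frac{t+1}{\mu}\right)^t .
$$

The contribution is the proof, since bounds of a similar shape can also be extracted from the spectral route. The proof needs no reweighting, electrical networks, graph decomposition, tree packing, cut counting or concentration inequality. None of the results cited above is used.

The plan is to find just one edge whose ends are very likely to be connected in $H$, contract it, and repeat. We find the edge by a dimension count on low-degree Fourier coefficients.

## 2. Finding one edge

Let $q_e$ be the probability that the ends of $e$ lie in different components of $H$.

**Lemma 2.** *Let $t\ge1$ be an integer and let $\mu>0$. Let $H$ be a $2t$-wise independent sample of $G$, with $0<p_e<1$ for all $e$ and $\sum_{e\in E}p_e\ge\mu n/2$. Then some edge $e$ satisfies*
$$
q_e\le n\left(\frac{t+1}{\mu}\right)^t .
$$

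We attach to each edge $e$ a random vector $x_e$ that vanishes whenever $e\in H$. This forces part of its Fourier weight onto sets containing $e$. However, all the $x_e$ lie in a space of dimension at most $n$, and a small set contains few edges. It follows that, for some $e$, the Fourier weight of $x_e$ grows quickly with the degree. Bessel's inequality limits the total growth to a factor $n/q_e$, so $q_e$ must be small.

**Proof.** We may assume that every $q_e$ is positive. For $S\subseteq E$, put
$$
\chi_S=\prod_{e\in S}\frac{p_e-X_e}{\sqrt{p_e(1-p_e)}} .
$$
Each factor has mean 0 and variance 1. If $|S|,|T|\le t$, then $\chi_S\chi_T$ involves at most $2t$ edges. Hence $\mathbb E[\chi_S\chi_T]$ equals 1 if $S=T$ and 0 otherwise. That is, the $\chi_S$ with $|S|\le t$ are orthonormal. This is our only use of independence.

Let $c_v\in\{0,1\}^V$ be the indicator vector of the component of $v$ in $H$. For each edge $e=uv$, oriented arbitrarily, and for $0\le i\le t$, define
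$$
x_e=c_u-c_v,\qquad
\hat x_e(S)=\mathbb E[\chi_S\,x_e]\in\mathbb R^V,\qquad
W_i(e)=\sum_{|S|\le i}\|\hat x_e(S)\|^2 .
$$
All norms are Euclidean.

*Step 1: the total growth is bounded.* The $u$-coordinate of $x_e$ is the indicator that $u$ and $v$ lie in different components. So $W_0(e)=\|\mathbb E x_e\|^2\ge q_e^2$, and in particular every $W_i(e)$ is positive.

Also, $\|x_e\|^2\le n$ always, and $x_e=0$ when $u$ and $v$ lie in the same component. Bessel's inequality, applied to each coordinate, gives $W_t(e)\le\mathbb E\|x_e\|^2\le nq_e$. Therefore
$$
\frac{q_e}{n}\le\frac{W_0(e)}{W_t(e)}=\prod_{i=1}^t\frac{W_{i-1}(e)}{W_i(e)} . \tag{1}
$$

*Step 2: sets containing $e$ carry weight.* If $X_e=1$, then $x_e=0$. If $X_e=0$, then the factor of $\chi$ belonging to $e$ equals $\sqrt{p_e/(1-p_e)}$. So for $e\notin S$,
$$
\hat x_e(S\cup\{e\})=\sqrt{\frac{p_e}{1-p_e}}\;\hat x_e(S).
$$
Taking squared norms and rearranging,
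$$
p_e\left(\|\hat x_e(S)\|^2+\|\hat x_e(S\cup\{e\})\|^2\right)=\|\hat x_e(S\cup\{e\})\|^2 .
$$
Fix $1\le i\le t$, and sum this over all $S$ with $e\notin S$ and $|S|\le i-1$. Every set of size at most $i-1$ appears on the left, either as $S$ or as $S\cup\{e\}$. Hence
$$
p_eW_{i-1}(e)\le\sum_{|S|\le i,\ S\ni e}\|\hat x_e(S)\|^2 . \tag{2}
$$

*Step 3: a dimension count.* Keep $i$ fixed. Regard the list $z_e=(\hat x_e(S))_{|S|\le i}$ as one long vector, with a block in $\mathbb R^V$ for each $S$. Then $\|z_e\|^2=W_i(e)$.

Since $x_e=c_u-c_v$, every $z_e$ lies in the span of the $n$ vectors $(\mathbb E[\chi_S\,c_v])_{|S|\le i}$, for $v\in V$. Take an orthonormal basis $b_1,\dots,b_d$ of this span, and put
$$
w(S)=\sum_{j=1}^d\|b_j(S)\|^2,
\qquad\text{so that}\qquad
\sum_{|S|\le i}w(S)=d\le n .
$$
Write $z_e=\sum_j a_jb_j$, where $\sum_j a_j^2=W_i(e)$. By Cauchy–Schwarz,
$$
\|\hat x_e(S)\|^2=\Big\|\sum_j a_j\,b_j(S)\Big\|^2\le W_i(e)\,w(S).
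$$
Substitute this into (2), divide by $W_i(e)$, and sum over $e$. Since $w$ does not depend on $e$,
$$
\sum_e p_e\frac{W_{i-1}(e)}{W_i(e)}
\le\sum_e\ \sum_{|S|\le i,\ S\ni e}w(S)
=\sum_{|S|\le i}|S|\,w(S)\le i\,n . \tag{3}
$$

*Step 4: averaging.* By (1), the AM–GM inequality, and (3),
$$
\sum_e p_e\left(\frac{q_e}{n}\right)^{1/t}
\le\frac1t\sum_{i=1}^t\sum_e p_e\frac{W_{i-1}(e)}{W_i(e)}
\le\frac1t\sum_{i=1}^t i\,n=\frac{(t+1)n}{2}.
$$
Since $\sum_e p_e\ge\mu n/2$, some edge has $(q_e/n)^{1/t}\le(t+1)/\mu$. ∎

## 3. Contracting the edge

**Proof of Theorem 1.** Delete the edges with $p_e=0$ and contract those with $p_e=1$. This preserves the hypotheses and the probability of disconnection, and it does not increase $n$. So assume that $0<p_e<1$ for all $e$.

Put $\theta=((t+1)/\mu)^t$ and use induction on $n$. The case $n=1$ is trivial. For $n\ge2$, summing the hypothesis over the $n$ single-vertex cuts gives $\sum_e p_e\ge\mu n/2$. By Lemma 2, some edge $e=uv$ has $q_e\le n\theta$.

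Form $G'$ and $H'$ from $G$ and $H$ by identifying $u$ with $v$, discarding loops and keeping parallel edges. The choice of $e$ depends only on the distribution of $H$, so no conditioning is involved. The edge indicators of $H'$ are a fixed subfamily of the original ones, and are therefore $2t$-wise independent. Every cut of $G'$ is a cut of $G$. Thus the induction hypothesis applies to $H'$.

If $H'$ is connected and $u,v$ lie in the same component of $H$, then $H$ is connected. Hence
$$
\Pr[H\text{ is disconnected}]\le q_e+\Pr[H'\text{ is disconnected}]
\le n\theta+(n-1)^2\theta\le n^2\theta . \qquad ∎
$$

## 4. Deducing Theorem A

**Corollary 3.** *Let $k\ge4$ be real. If $H$ is a $k$-wise independent sample and $\sum_{e\in C}p_e\ge k$ for every cut $C$, then*
$$
\Pr[H\text{ is disconnected}]\le4n^2\,2^{-k/2}.
$$

**Proof.** Apply Theorem 1 with $\mu=k$ and $t=\lfloor k/2\rfloor-1\ge1$. We have $2t\le k$, $(t+1)/k\le1/2$ and $t\ge k/2-2$. ∎

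**Proof of Theorem A and its general form.** Let $m\ge2$ and let $A\ge6$ be a constant. Suppose that the minimum cut is at least $c\log m$, every marginal is at least $A/c$, and the sample is $A\log m$-wise independent.

Corollary 3 then applies with $k=A\log m$. Every degree is at least $k\ge2$, so $n\le m$, and
$$
\Pr[H\text{ is disconnected}]\le4m^{2-A/2}.
$$
This is the general form. For Theorem A, take $c=\kappa\ge12$ and $A=\kappa/2$. The failure probability is at most
$$
4m^{2-\kappa/4}. \qquad ∎
$$

Thus $\kappa=12$ gives failure probability at most $4/m$, and a larger $\kappa$ gives any prescribed inverse polynomial. Only a quarter of the independence assumed in Theorem A is used.

## 5. Remarks

**The factor $n$ in Lemma 2 is needed.** Colour the vertices of $K_n$ with independent fair bits, and keep the edges whose ends have the same colour. This sample is pairwise independent with marginals $1/2$, and $q_e=1/2$ for every edge. With $t=1$ and $\mu=(n-1)/2$, the bound of the lemma is $4n/(n-1)$, which is within a constant factor of the truth.

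**Scope.** Like Theorem A, the proof assumes exact bounded independence. It bypasses the reweighting theorem of [PVZ26] and does not reprove it. That paper's results on cycle-freeness, short-seed distributions and matroid algorithms have separate proofs and are not treated here.

**Sources of the ingredients.** The $\chi_S$ are the standard biased Fourier characters [OD14, Chapter 8]. The observation that a large minimum cut keeps every contraction dense is central to [Kar93] and is also used in [PVZ26]. Step 3 uses the familiar fact that the diagonal entries of an orthogonal projection sum to its rank. The same fact underlies leverage-score sampling [SS11]; here it is applied to Fourier coefficients of component indicators. Comparing growth across scales with a dimension count is reminiscent of Li's argument for harmonic functions of polynomial growth [Li97].
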